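# Arbitrary mirror-symmetric filamentation patterns induced by input-beam ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple filamentation (MF) of elliptic laser beams is known from experiments and simulations, and symmetry requires its pattern to be even about both axes of the ellipse. In this study we prove that in a saturable medium there is no other restriction. Every sufficiently wide elliptic Gaussian beam can be given a phase, constant on the ellipses of constant intensity, with which it evolves into any prescribed mirror-symmetric field, to any accuracy and up to a background of arbitrarily low intensity. The ellipticity can be arbitrarily weak, and the pattern survives input noise whose relative level does not decrease with the input power. The result holds for all analytic saturable nonlinearities, and fails for circular beams and for linear media.

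---

A laser beam that carries many critical powers usually disintegrates into several filaments. When this multiple filamentation (MF) is seeded by noise [1], the filament locations change with every shot, which is an obstacle wherever light has to be delivered to given points. Following a prediction of Fibich and Ilan [2], Dubietis, Tamošauskas, Fibich and Ilan [3] showed in water that an elliptic input beam breaks up reproducibly. They pointed out that an input of the form $F(x^2/a^2+y^2/b^2)$ can only produce a central filament, pairs on the two axes, and quadruples at $(\pm x,\pm y)$. From simulations of a saturable model they also suggested that the effect does not depend on the medium.

Later studies controlled MF with a tilted lens [4] or with amplitude and phase masks [5], examined its dependence on the ellipticity [6], and traced the filament arrays of highly elliptic beams to four-wave mixing [7]. On the mathematical side, multi-peaked solutions have been constructed rigorously [8] and, recently, by asymptotics and computation [9], but these do not start from an elliptic beam. To our knowledge, it has not been proved that an elliptic beam can undergo MF, nor is it known which of the allowed patterns occur. *In this study we prove that all of them occur, for any ellipticity, and in the presence of noise.* This is unexpected, since the input is specified by a function of one variable and the output by a function of two.

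We consider cw beams governed by

$$
iA_z+\Delta A+g(A)=0,\qquad g(A)=f(|A|^2)A. \tag{1}
$$

Here $f$ is real, nonconstant and analytic on $[0,\infty)$, with $f(0)=0$. Saturation means that $f(I)$ has a finite limit $f_\infty$ and $If'(I)\to0$ as $I\to\infty$. The model of Ref. [3] is $f=I/(1+\epsilon_{sat}I)$. We write $\mathbf r=(x,y)$, $r=|\mathbf r|$, and $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm. The input beam is

$$
A(0)=(1+\xi)\,c\exp[-s+i\varphi(s)],\qquad s=\frac{x^2/e^2+y^2}{W^2}, \tag{2}
$$

where $e$ is the ellipticity and $W$ the width. The noise $\xi=\int\exp(i\mathbf k\cdot\mathbf r)\,dm(\mathbf k)$ is any superposition of ripples, with no restriction on their wavenumbers or symmetry. Its *level* is the sum of their amplitudes, i.e., the total variation of the complex measure $m$. Our result is the following.

*Let $e>1$ and $c,L,\eta>0$, and let $V$ be any finite-power solution of Eq. (1) that is even in $x$ and in $y$. Then there exist $\rho>0$ and $W_0$ with the following property. For every $W\ge W_0$ there is a smooth real function $\varphi$ such that, for all noise of level at most $\rho$, the solution of Eqs. (1) and (2) satisfies*

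$$
A(W+z)=V(z)+B(z)+w(z),\qquad \sup|B(z)|\le\eta,\quad \|w(z)\|\le\eta \tag{3}
$$

*for $0\le z\le L$, where the background $B$ solves the linear equation $iB_z+\Delta B=0$.*

To see what this implies for MF, recall that the model of Ref. [3] has solitons $\exp(i\omega z)U_\omega(r)$, with $U_\omega$ positive and exponentially decaying, for all $0<\omega<1/\epsilon_{sat}$ [10]. Take any finite mirror-symmetric set of points $\mathbf r_j$, with parameters $\omega_j,\theta_j$ that agree at mirror images. The residual of

$$
\sum_j\exp(i\theta_j+i\omega_jz)\,U_{\omega_j}(|\mathbf r-d_0\mathbf r_j|) \tag{4}
$$

in Eq. (1) tends to zero in $L^2$ as $d_0\to\infty$, uniformly in $z$. By Gronwall's inequality, Eq. (3) therefore holds with the array (4) in place of $V$ when $d_0$ is large. We conclude that:

1) The number, arrangement, powers and phases of the filaments can all be prescribed, and the filaments persist over as many diffraction lengths as desired.

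2) A central filament is not needed, pairs can appear on either axis alone, and quadruples can lie at any angle.

3) There is no threshold ellipticity. In contrast, for $e=1$ a noiseless beam remains radial whatever $\varphi$ is.

4) The tolerated noise level is independent of $W$, although the input power grows like $W^2$ and the pattern forms only at $z=W$. Continuity with respect to the input would only give a tolerance exponentially small in $W$.

The proof uses two estimates. Let $S(z)=\exp(iz\Delta)$ and $\mathcal DH(z)=i\int_0^zS(z-z')H(z')\,dz'$, so that $A=S(z)A(0)+\mathcal Dg(A)$. The assumptions on $f$ give

$$
|g(a)-g(b)|\lesssim\min(1,|a|^2+|b|^2)\,|a-b|. \tag{5}
$$

In particular, Eq. (1) has a unique global solution for all $L^2$ data. Let $\|\cdot\|_{p,q}$ be the norm of $L^{p,q}=L^p_zL^q_{\mathbf r}$, and set

$$
\mathcal X=L^{\infty,2}\cap L^{4,4},\qquad \mathcal Y=L^{1,2}+L^{4/3,4/3},\qquad \mathcal B=L^{2,\infty}+L^{4,4}.
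$$

The Strichartz inequality [11] reads $\|S(z)u_0+\mathcal DH\|_{\mathcal X}\lesssim\|u_0\|+\|H\|_{\mathcal Y}$. Hölder's inequality gives the first of the bounds

$$
\|u^2w\|_{\mathcal Y}\lesssim\|u\|_{\mathcal B}^2\|w\|_{\mathcal X},\qquad \|uw^2\|_{\mathcal Y}\lesssim\|u\|_{\mathcal B}\|w\|_{\mathcal X}^2, \tag{6}
$$

and the second follows by optimizing $2|uw^2|\le a|u^2w|+|w|^3/a$ over $a>0$.

The first estimate is a variant of the usual stability lemma [12]. Suppose that $\tilde A$ solves Eq. (1) with residual $E$ on an interval, possibly unbounded, that contains $z_0$, and that $\|\tilde A\|_{\mathcal B}\le K$. Then an exact solution $A$ satisfies

$$
\|A-\tilde A\|_{\mathcal X}\le C(K)\left[\|A(z_0)-\tilde A(z_0)\|+\|E\|_{\mathcal Y}\right], \tag{7}
$$

provided that the bracket is below a threshold that depends only on $K$. Indeed, divide the interval into pieces on which $\|\tilde A\|_{\mathcal B}$ is small. Their number depends only on $K$. On each piece Eqs. (5) and (6) bound $\|w\|_{\mathcal X}$, where $w=A-\tilde A$, by the data, the residual and $C(\|\tilde A\|_{\mathcal B}^2+\|w\|_{\mathcal X}^2)\|w\|_{\mathcal X}$. A continuity argument absorbs the last term. Note that the power of $\tilde A$ does not enter Eq. (7).

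The second estimate says that a strongly astigmatic beam is weak. Let

$$
\psi=\lambda^{-1}b(\mathbf r/\lambda)\exp\frac{i(\alpha x^2+\beta y^2)}{4\lambda^2},\qquad \Theta=|\alpha-\beta|, \tag{8}
$$

where $\alpha,\beta$ are real and $b$ lies in a bounded set of Schwartz functions. Then

$$
\|S(z)\psi\|_{4,4}\lesssim\Theta^{-1/5},\qquad \sup|S(z)\psi|\lesssim\lambda|z|^{-1}\Theta^{-1/5}. \tag{9}
$$

By scaling we may take $\lambda=1$. With $\ell_x=1+\alpha z$ and $\ell_y=1+\beta z$, the lens transformation [13] in each variable gives

$$
S(z)\psi=\frac{\exp\left[\frac i4\left(\frac{\alpha x^2}{\ell_x}+\frac{\beta y^2}{\ell_y}\right)\right]}{\sqrt{\ell_x}\sqrt{\ell_y}}
\left[\exp\left(\frac{iz\partial_x^2}{\ell_x}+\frac{iz\partial_y^2}{\ell_y}\right)b\right]\left(\frac x{\ell_x},\frac y{\ell_y}\right). \tag{10}
$$

One-dimensional dispersion now yields

$$
\sup|S(z)\psi|^2\lesssim z^{-2}(1+|z^{-1}+\alpha|)^{-1}(1+|z^{-1}+\beta|)^{-1}.
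$$

This is at most $z^{-2}/(1+\Theta)$, and its integral over $z$ is $O(\log(2+\Theta)/(1+\Theta))$. Since $\|u\|_{4,4}^4\le\|u\|_{2,\infty}^2\|u\|_{\infty,2}^2$, Eq. (9) follows. By Galilean invariance it is unaffected by translating or tilting $\psi$.

We construct the input beam in five steps. The first replaces $V$ by a solution that comes in from $z=-\infty$ as a linear wave. The next three generate this wave by mixing elliptic waves. The last makes the input intensity Gaussian.

In the first step we show that *there is a mirror-symmetric solution $\tilde V$ with finite $\mathcal X$ norm on $(-\infty,L]$, which on $[0,L]$ differs from $V$ by a linear wave of arbitrarily small amplitude plus a term of arbitrarily small power.* The idea is to saturate the medium over a finite distance with a Bessel beam. Its longitudinal envelope is shaped as in Ref. [14].

Let $u=V$ for $z\ge-1$. Continue $u$ backward by $iu_z+\Delta u+f_\infty u=0$ on the window $-T<z<-1$, and by Eq. (1) for $z<-T$. The $L^{4,4}$ norm of $S(z+1)V(-1)$ on $z<-T$ tends to zero as $T\to\infty$. By Eq. (7) we can therefore fix $T$ so that $u\in\mathcal X$ on $(-\infty,L]$.

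Let $\chi(z)=\int\hat\chi(\omega)\exp(-i\omega z)\,d\omega$ be smooth, positive in the window and zero elsewhere. Let $\vartheta\in C_c^\infty(-1,1)$ equal one near zero. For large $\Lambda$ and $k$, define the linear wave

$$
Q=\Lambda\sqrt k\int\vartheta(\omega/k^2)\hat\chi(\omega)J_0(k_\omega r)\exp(-ik_\omega^2z)\,d\omega,\qquad k_\omega=k+\frac{\omega}{2k}. \tag{11}
$$

For fixed $\Lambda$, Plancherel's theorem and the asymptotics of $J_0$ give

$$
\|Q\|\lesssim\sqrt k,\qquad |Q|\lesssim r^{-1/2},\qquad Q=\Lambda\chi(z)\sqrt kJ_0(kr)\exp(-ik^2z)+o(1), \tag{12}
$$

where the last relation holds pointwise for $r>0$ as $k\to\infty$.

Suppose that $z$ is at distance $z_1\ge1$ from the window. For $r\ge kz_1$ we have $|Q|\lesssim(kz_1)^{-1/2}$. For $r<kz_1$ we remove $\vartheta$, with a uniform error smaller than any power of $k$, and write $J_0$ as an average of plane waves. This bounds $|Q|$ by the average over $\theta$ of

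$$
\Lambda\sqrt k\,\left|\left[\exp(iz\partial^2/4k^2)\chi\right](z-r\cos\theta/2k)\right|.
$$

The argument is at distance at least $z_1/2$ from the support of $\chi$. One integration by parts in the Fresnel integral gives the bound $C\sqrt k\,|z|^{1/2}/(kz_1)\lesssim(kz_1)^{-1/2}$ again. For very large $|z|$ we use instead $\sup|Q|\lesssim\|Q(0)\|_{L^1}/|z|\lesssim k^C/|z|$. Hence, outside $[-T-1,0]$,

$$
\sup|Q|\to0,\qquad \|Q\|_{2,\infty}^2\lesssim\frac{\log k}k,\qquad \|Q^3\|_{1,2}\lesssim\frac{\log k}{\sqrt k}. \tag{13}
$$

There the residual $g(u+Q)-g(u)$ of $u+Q$ tends to zero in $\mathcal Y$, by Eqs. (5) and (6).

On $[-T-1,0]$ we write the residual as $g(Q)+E'$. Here $E'=g(u+Q)-g(Q)-f_\infty u$ in the window, and $g(u)$ replaces $f_\infty u$ outside it. Thus $|E'|\le C|u|$, with $C$ independent of $k$ and $\Lambda$. Outside the window, $E'\to0$ almost everywhere. Inside it, $E'\to0$ as $|Q|\to\infty$ with $u$ bounded, because the differential of $g$ tends to $f_\infty$ times the identity. By Eq. (12),

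$$
|Q|=\Lambda\chi(z)\sqrt{2/\pi r}\,|\cos(kr-\pi/4)|+o(1),
$$

so in the window $|Q|\to\infty$ locally in measure when first $k\to\infty$ and then $\Lambda\to\infty$. In this limit $\|E'\|_{2,2}\to0$ by dominated convergence.

The term $g(Q)$ is not small, but $\mathcal Dg(Q)$ is. For fixed $\Lambda$, $g(Q)$ has the square-integrable majorant $C\min(r^{-1/2},r^{-3/2})$. It tends weakly to zero, as is seen from Eq. (12) by integrating $\exp(-ik^2z)$ by parts. Now $S(z)$ is bounded from $L^2$ to $L^2_{\rm loc}(H^{1/2}_{\rm loc})$ [15] and hence, by the Aubin–Lions lemma, compact into $L^2_{\rm loc}(\mathbb R^3)$. By duality and the majorant, $\|\mathcal Dg(Q)(z)\|\to0$ for each $z$. The convergence is uniform on $[-T-1,0]$, since $S(-z)\mathcal Dg(Q)$ is equicontinuous.

Let $\tilde V$ solve Eq. (1) with $\tilde V(0)=V(0)+Q(0)$. Gronwall's inequality on $[-T-1,0]$, and Eq. (7) on the two adjacent intervals, show that $\tilde V\in\mathcal X$ and that $\|\tilde V-u-Q\|_{\infty,2}$ is as small as we wish. This proves the claim, and from now on $\tilde V$ is fixed. Since $g(\tilde V)\in L^{4/3,4/3}$, the mirror-symmetric limit

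$$
U_-=\lim_{z\to-\infty}S(-z)\tilde V(z) \tag{14}
$$

exists in $L^2$.

In the second step we choose elliptic waves that are phase matched to a spherical wave converging at $z=W$. Fix $n=17$, let $M$ be a large odd integer, and set

$$
h=W^{-8/3},\quad \tau=hW^2,\quad \kappa=\frac\tau W,\quad \delta^M=h^{9/136},\quad \zeta=\frac z\tau,\quad \mathbf X=(X,Y)=\frac{\mathbf r}W. \tag{15}
$$

Thus $\tau=h^{1/4}$, $\tau W=h^{-1/8}$ and $\delta^M\tau Wh^{1/n}=1$. Consider the input

$$
F_0(s)=\delta\sum_{j=1}^Ma_j(s)\exp\frac{is}{4ht_j},\qquad t_j>0,\quad a_j\in C_c^\infty(\mathbb R). \tag{16}
$$

By Eq. (10), the linear evolution of the $j$th term is the diverging wave

$$
P_j=\delta\,b_j\exp\left[\frac i{4h}\left(\frac{X^2}{\zeta+e^2t_j}+\frac{Y^2}{\zeta+t_j}\right)\right]. \tag{17}
$$

Here $(1+\zeta)b_j$, as a function of $\mathbf X/(1+\zeta)$, is bounded in the Schwartz class uniformly in $\zeta\ge0$ and $h\le1$. As $h\to0$ and $\zeta\to1$, $b_j$ tends in that class to a positive multiple of $a_j(s_j)$, where

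$$
s_j=\frac{e^2t_j^2X^2}{(1+e^2t_j)^2}+\frac{t_j^2Y^2}{(1+t_j)^2}. \tag{18}
$$

The nonlinearity creates products of the $P_j$ and their conjugates. Their phases are $(\alpha_\nu X^2+\beta_\nu Y^2)/4h$, where $\nu\in\mathbb Z^M$, $\sum\nu_j=1$, and

$$
\alpha_\nu=\sum_j\frac{\nu_j}{\zeta+e^2t_j},\qquad \beta_\nu=\sum_j\frac{\nu_j}{\zeta+t_j}.
$$

The astigmatism of a product is

$$
D_\nu=\beta_\nu-\alpha_\nu=\sum_j\nu_j\,d(t_j,\zeta),\qquad d(t,\zeta)=\frac{(e^2-1)t}{(\zeta+t)(\zeta+e^2t)}. \tag{19}
$$

The spherical wave has phase $r^2/[4(z-W)]=\gamma|\mathbf X|^2/4h$, where $\gamma(\zeta)=-\kappa/(1-\kappa\zeta)$. Fix signs $\sigma_j=\pm1$ with $\sum\sigma_j=1$. We claim the following.

*If $M>2220$, there are distinct $t_j(\kappa)>0$, smooth near $\kappa=0$, for which*

$$
(\alpha_\sigma,\beta_\sigma)=(\gamma,\gamma)+(\alpha_*,\beta_*)(\zeta-1)^n+O(|\zeta-1|^{n+1}),\qquad \alpha_*\ne\beta_*. \tag{20}
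$$

*Moreover, whenever $\sum\nu_j=1$ and $\sum|\nu_j|\le2M$, the function $(1+\zeta)^2D_\nu$ is nonzero at $\zeta=0$ and $\zeta=\infty$, and its positive zeros are simple, except for the zero of $D_\sigma$ at $\zeta=1$.*

Let $v(t)\in\mathbb R^{2n}$ have the components $(1+t)^{-l}$ and $(1+e^2t)^{-l}$, $1\le l\le n$. The expansion in Eq. (20) holds when both $l$th components of $\Psi=\sum\sigma_jv(t_j)$ equal $\gamma(1)^l$. For $\kappa=0$ this reads $\Psi=0$. Because $e\ne1$, the components of $v'$ are linearly independent. Their span $\mathcal G$ consists of rational functions that vanish at infinity and have the denominator $(1+t)^{n+1}(1+e^2t)^{n+1}$.

We work in the open set where no $t_j$ equals $1/e$ and no value is taken more than twice. A nonzero element of $\mathcal G$ has too few zeros to vanish at all the $t_j$. Hence $\Psi$ is a submersion, and $\mathcal M=\Psi^{-1}(0)$ is a manifold. To see that it is not empty, group $M-1$ of the $t_j$ into equal pairs with opposite signs. Their contribution to $\Psi$ vanishes and is itself a submersion. A small displacement of them therefore cancels the remaining term $v(t_j)$, if that $t_j$ is large.

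Next, let $\phi(t)$ be rational, bounded at infinity and without positive poles, with denominator of degree at most $2n+4$. Let $\nu\in\mathbb Z^M$ satisfy $\sum|\nu_j|\le2M$. If the form $\sum\nu_j\phi(t_j)\,dt_j$ vanishes on a tangent space of $\mathcal M$, then there is an integer $l$ such that

$$
l\phi\in\mathcal G,\qquad (\nu_j-l\sigma_j)\,\phi(t_j)=0\quad\text{for all }j. \tag{21}
$$

Indeed, Lagrange multipliers give $\sigma_j\nu_j\phi(t_j)=G(t_j)$ for some $G\in\mathcal G$. At least $M/3$ indices have $|\nu_j|\le2$, so $\sigma_j\nu_j$ takes some value $l$ at least $M/15$ times. Then $G-l\phi$ has at least $M/30>4n+6$ distinct zeros, which exceeds the degree of its numerator. Thus $G=l\phi$, and Eq. (21) follows. We apply it to three functions:

(a) For $\phi=1$, Eq. (21) forces $l=0$ and $\nu=0$. Hence, for $\nu\neq0$, $\sum\nu_jt_j$ has no critical points on $\mathcal M$ and is nonzero almost everywhere. In particular, almost everywhere the $t_j$ are distinct and the limits $(e^2-1)\sum\nu_jt_j$ of $(1+\zeta)^2D_\nu$ at infinity are nonzero.

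(b) The derivative $\phi$ of $(1+t)^{-n-1}-(1+e^2t)^{-n-1}$ has poles of order $n+2$, so it is not in $\mathcal G$. It also cannot vanish at all the $t_j$. Thus Eq. (21) fails for $\nu=\sigma$, and $\alpha_*\ne\beta_*$ almost everywhere.

(c) Suppose that $D_\nu(\zeta)=0$, with $\sum\nu_j=1$ and $\zeta\ge0$, and take $\phi=\partial_td(t,\zeta)$. Its poles are $-\zeta$ and $-\zeta/e^2$, and its only possible positive zero is $\zeta/e$. If Eq. (21) holds with $l=0$, then $t_j=\zeta/e$ whenever $\nu_j\ne0$. This gives $D_\nu=d(\zeta/e,\zeta)>0$, a contradiction. If it holds with $l\ne0$, the location of the poles forces $\zeta=1$. Then no $\phi(t_j)$ vanishes, so $\nu=l\sigma$ and $l=1$.

By (c), the differential of $D_\nu$ along $\mathcal M$ is nonzero at every zero of $D_\nu$, unless $(\nu,\zeta)=(\sigma,1)$. By Sard's theorem, for almost every point of $\mathcal M$ all these zeros are simple in $\zeta$ and $D_\nu(0)\ne0$. We choose a point with all the above properties and continue it to small $\kappa$ by the implicit function theorem. The properties persist. Indeed, there are finitely many $\nu$, the functions $(1+\zeta)^2D_\nu$ are smooth in $1/(1+\zeta)\in[0,1]$, and $D_\sigma$ retains the factor $(\zeta-1)^n$. This proves the claim.

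In the third step we choose the envelopes $a_j$. Let

$$
\mathcal F\Phi(\mathbf r)=\frac1{4\pi i}\int\exp(-i\mathbf r\cdot\mathbf X/2)\,\Phi(\mathbf X)\,d\mathbf X,
$$

which is unitary. Put $\Phi=\mathcal F^{-1}U_-$ and $q=(\alpha_*X^2+\beta_*Y^2)/4$. From now on $q$ and $s_j$ are evaluated at $\kappa=0$. We claim that *for every $\eta'>0$, every sufficiently large $M$ and every constant $C_0\ne0$, there are $a_j$ such that*

$$
\Big\|C_0|q|^{-1/n}\prod_ja_j^{(\sigma_j)}(s_j)-\Phi\Big\|<\eta', \tag{22}
$$

*where $a^{(1)}=a$ and $a^{(-1)}=\bar a$.*

Since $q$ depends on $M$, the argument has to be uniform in $q$. Constants and conjugations can be absorbed into the $a_j$, so let $q=X^2\cos\theta+Y^2\sin\theta$ and $C_0=1$. We may assume that $\Phi$ is supported in $|\mathbf X|\le r_0$. Let $\Omega$ be the disc $|\mathbf X|\le2er_0$. The functions $|q|^{-1/n}$ are bounded in $L^4(\Omega)$ uniformly in $\theta$, because $8/n<1$. Hence they depend continuously on $\theta$ in $L^2(\Omega)$.

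For fixed $\theta$, approximate $|q|^{1/n}\Phi$ in $L^2(\Omega,|q|^{-2/n}d\mathbf X)$ by a mirror-symmetric simple function without zeros. By the theorems of Lusin and Weierstrass, its logarithm is a bounded almost-everywhere limit of complex polynomials in $(X^2,Y^2)$. One such polynomial $\Pi$ therefore satisfies

$$
\big\||q|^{-1/n}\exp\Pi-\Phi\big\|_{L^2(\Omega)}<\eta'.
$$

The same $\Pi$ serves for nearby $\theta$. By compactness, its degree can be bounded by a number $N$ independent of $\theta$.

The ratio of the two coefficients in Eq. (18) decreases strictly from $e^2$ to $e^{-2}$ as $t_j$ grows. The $s_j$ are thus pairwise nonproportional linear forms in $(X^2,Y^2)$. If $M>N$, Vandermonde's determinant shows that their $l$th powers span the homogeneous polynomials of each degree $l\le N$, a familiar fact about ridge functions [16]. Hence $\Pi=\sum\Pi_j(s_j)$ with polynomials $\Pi_j$. We take $a_j=\chi_j\exp\Pi_j$ with smooth cutoffs $0\le\chi_j\le1$. Here $\chi_1(s_1)$ equals one on $|\mathbf X|\le r_0$ and vanishes outside $\Omega$, and the other $\chi_j(s_j)$ equal one on $\Omega$. This gives Eq. (22).

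Since $f$ is analytic, bounded and nonconstant, it has infinitely many nonzero Taylor coefficients at zero. We can therefore fix an odd $M>\max(2220,N)$ for which the term $|A|^{M-1}A$ is present in the expansion of $g$.

In the fourth step we show that *the input $(1+\xi)F_0$ produces $\tilde V(z-W)$.* Let $P=S(z)[(1+\xi)F_0]$, and let the noise level be at most $\rho\le1$. Each $P_j$ is now replaced by the integral of $\exp(i\mathbf k\cdot\mathbf r-i|\mathbf k|^2z)P_j(z,\mathbf r-2\mathbf kz)$ against $m$ plus a unit mass at $\mathbf k=0$. For $z\ge0$,

$$
\|P\|\lesssim\delta W,\qquad \sup|P|\lesssim\frac\delta{1+\zeta},\qquad \|P\|_{2,\infty}^2\lesssim\tau. \tag{23}
$$

Expand $g(P)$ into monomials in these waves and their conjugates, of odd degrees $3\le p<2M$, with a remainder $O(|P|^{2M+1})$. Without noise, each monomial equals $\delta^pW(1+\zeta)^{1-p}\psi$, where $\psi$ has the form (8) with

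$$
\lambda=W(1+\zeta),\qquad \Theta=(1+\zeta)^2|D_\nu|/h. \tag{24}
$$

With noise, it is an integral of translated and tilted terms of this form, of total weight at most $(1+\rho)^p$. This is because shifts do not change the quadratic part of the phase, and a product of shifted Schwartz functions, recentered at one of them, remains in a bounded set.

Let $R$ be large, and call $|\zeta-1|\le Rh^{1/n}$ the matching layer. We write $g(P)=H_0+H_1+H_2$. Here $H_0$ is the monomial with $\nu=\sigma$ and $p=M$, restricted to the layer. The term $H_1$ comprises all monomials on $0\le z\le W/2$, except for those with $\nu=\sigma$ inside the layer. The implied constants below may depend on $M$ and the $a_j$, but not on $R$, $W$ or the noise.

The rest, $H_2$, consists of the Taylor remainder, the monomials on $z>W/2$, and those with $\nu=\sigma$ and $p\ge M+2$ in the layer. Estimating them in this order gives

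$$
\|H_2\|_{1,2}\lesssim\delta^{2M}\tau W+\tau^2+R\delta^2=h^{1/136}+h^{1/2}+R\delta^2. \tag{25}
$$

The field $B_1=\mathcal DH_1$ satisfies $\|B_1\|_{\infty,2}\lesssim\tau W$. Its power may be large, but it is astigmatic. By Eqs. (9) and (24) and Minkowski's inequality,

$$
\begin{aligned}
\|B_1\|_{4,4}+\sup_{z\ge W}|B_1|&\lesssim\sum_{p,\nu}\delta^p\tau Wh^{1/5}\int\left|(1+\zeta)^2D_\nu\right|^{-1/5}\frac{d\zeta}{1+\zeta}\\
&\lesssim h^{3/40}\log(1/h)+R^{1-n/5}.
\end{aligned} \tag{26}
$$

The integrals run over $0\le\zeta\le1/(2\kappa)$, with the layer omitted when $\nu=\sigma$. In the second inequality, simple zeros are integrable and large $\zeta$ gives the logarithm. The zero of order $n$ occurs only for $\nu=\sigma$, where $p\ge M$, and contributes at most $C\delta^M\tau Wh^{1/5}(Rh^{1/n})^{1-n/5}=CR^{1-n/5}$.

To evaluate the contribution of $H_0$, first let $\xi=0$ and put $\zeta=1+h^{1/n}\zeta'$. By Eqs. (15), (17) and (20),

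$$
H_0\,dz=\frac1W\exp\left[\frac{ir^2}{4(z-W)}\right]\Big[C_1\exp(i\zeta'^{\,n}q)\prod_ja_j^{(\sigma_j)}(s_j)+o(1)\Big]d\zeta'.
$$

Here $C_1\ne0$ does not depend on the $a_j$, and the error tends to zero in $L^2(d\mathbf X)$ as $W\to\infty$, uniformly for $|\zeta'|\le R$. For any $b\in L^2$ and $Z>0$, the Fresnel integral gives

$$
S(Z)\left[Z^{-1}\exp(-ir^2/4Z)\,b(\mathbf r/Z)\right]=\exp(ir^2/4Z)\,\mathcal Fb.
$$

Taking $Z=W-z$ and using $Z/W\to1$, we obtain in $L^2$

$$
\mathcal DH_0(W)\to\mathcal F\Big[iC_1K_R\prod_ja_j^{(\sigma_j)}(s_j)\Big],\qquad K_R=\int_{-R}^R\cos(\zeta'^{\,n}q)\,d\zeta'. \tag{27}
$$

Now $|K_R|\lesssim|q|^{-1/n}$, and $K_R\to C_2|q|^{-1/n}$ as $R\to\infty$, where $C_2=2\Gamma(1+1/n)\cos(\pi/2n)>0$. We choose the $a_j$ from Eq. (22) with $C_0=iC_1C_2$. We then choose $R$ so large that the limit in Eq. (27) is within $2\eta'$ of $U_-$, and that the last term in Eq. (26), with its constant, is below $\eta'$.

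Noise changes $H_0$ by at most $CR[(1+\rho)^M-1]$ in $L^{1,2}$. We fix $\rho$ so that this is below $\eta'$. *This choice of $\rho$ does not involve $W$.* Thus

$$
\|\mathcal DH_0(W)-U_-\|\le3\eta'+o(1), \tag{28}
$$

where, here and below, $o(1)$ refers to $W\to\infty$ and is uniform in the noise.

We can now follow the exact solution $A$ with input $(1+\xi)F_0$. On $[0,2\tau]$, the Lipschitz bound in Eq. (5) and Gronwall's inequality give

$$
\|A-P-\mathcal Dg(P)\|\lesssim\tau\|\mathcal Dg(P)\|_{\infty,2}\lesssim\tau^2W=h^{1/8}.
$$

On $[2\tau,W+L]$ we compare $A$ with $\tilde A=P+B_1+\tilde V(z-W)$. By Eqs. (14), (25) and (28), $\|A(2\tau)-\tilde A(2\tau)\|\le3\eta'+o(1)$. Since $H_0$ vanishes on this interval, the residual is $E=g(\tilde A)-g(\tilde V)-g(P)+H_2$. By Eq. (5),

$$
|E|\lesssim\left(|P|^2+|B_1|^2+|\tilde V|^2\right)|B_1|+|P|^2|\tilde V|+|P||\tilde V|^2+|H_2|.
$$

Here $\|P^2B_1\|_{1,2}\lesssim\tau^2W\to0$. The other two terms with $B_1$ are bounded in $L^{4/3,4/3}$ by Eq. (26). The last three terms tend to zero in $\mathcal Y$ by Eqs. (6), (23) and (25). Hence $\|E\|_{\mathcal Y}\le C\eta'+o(1)$, where $C$, like the bound on $\|\tilde A\|_{\mathcal B}$, depends only on $f$ and $\tilde V$. If $\eta'$ was chosen small enough, Eq. (7) gives

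$$
\|A-P-B_1-\tilde V(\cdot-W)\|_{\mathcal X}\le C(f,\tilde V)\,\eta'+o(1). \tag{29}
$$

For $z\ge W$, $P+B_1$ is a linear wave of amplitude at most $\eta'+o(1)$.

In the fifth step we encode $F_0$ in a pure phase by means of a fast carrier, as is done in phase-only filters [17]. Since $\delta\to0$ and the $a_j$ have compact support, $a(s)=F_0(s)\exp(s)/c$ satisfies $|a|\le1/2$ for large $W$. Fix such a $W$ and define

$$
\varphi(s)=\mu s+2\arg\left[1+a(s)\exp(-i\mu s)\right]. \tag{30}
$$

Then $\exp(i\varphi)=[a+\exp(i\mu s)]/[1+\bar a\exp(i\mu s)]$, so that

$$
c\exp(-s+i\varphi)=F_0+c\exp(-s)(1-|a|^2)\sum_{l\ge1}(-\bar a)^{l-1}\exp(il\mu s). \tag{31}
$$

The $l$th term has the form (8) with $\lambda=W$ and $\Theta=4l\mu(1-e^{-2})$, and the Schwartz seminorms of its envelope decay geometrically in $l$. Let $B_2$ be the linear evolution of $1+\xi$ times the sum of these terms. By Eq. (9), $\|B_2\|_{4,4}+\sup_{z\ge W}|B_2|\to0$ as $\mu\to\infty$, uniformly in the noise.

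For fixed $W$, the solution $A$ of the fourth step is bounded in $L^{4,4}$ on $[0,W+L]$, also uniformly in the noise. The residual of $A+B_2$ therefore tends to zero in $L^{4/3,4/3}$. By Eq. (7), the solution with input (2) differs from $A+B_2$ by a term that tends to zero in $\mathcal X$. Together with Eq. (29) and the first step, this gives Eq. (3) with $B(z)=Q(z)+(P+B_1+B_2)(W+z)$, and completes the proof.

Since general phase masks can place filaments by focusing light on chosen points, one may ask whether $\varphi$ merely acts as such a mask. It does not. In a linear medium every elliptic beam obeys

$$
\left[e^2y\,\partial_x-x\,\partial_y+2iz(e^2-1)\,\partial_x\partial_y\right]A=0, \tag{32}
$$

because this holds at $z=0$, and $S(z)\,\mathbf r\,S(-z)=\mathbf r+2iz\nabla$. Suppose that such fields, taken at distances $z_k$, converge as distributions to $U\in L^2$. If $z_k$ is unbounded, then $\partial_x\partial_yU=0$, and so $U=0$. Otherwise $U$ satisfies Eq. (32) for some $z$, and $|\hat U|$ is constant on the ellipses $e^2k_x^2+k_y^2=\text{const}$. The spectrum of two equal solitons at $(\pm d_0,0)$ vanishes on the line $k_x=\pi/(2d_0)$, which meets all large ellipses. It would then have compact support, which is impossible for a nonzero analytic function. *Linear diffraction of an elliptic beam thus cannot approximate even one such pair, so both the ellipticity and the nonlinearity are essential.*

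The result establishes which patterns are possible, and is not an efficient design. The phase encodes thousands of waves, we have not estimated $W_0$ or $\rho$, and most of the input power leaves as background. The distance $L$ is arbitrary but finite. The proof does not determine the pattern of a collimated beam ($\varphi=0$), and it does not cover the pure Kerr nonlinearity, since it uses both saturation and high-order mixing.

In conclusion, we have proved that ellipticity induces MF in the saturable model, and that the symmetry rule of Ref. [3] is complete. Up to a weak linear background, the fields that noiseless elliptic beams can approximate are exactly those that are even about both axes of the ellipse. This holds for every $e>1$ and every analytic saturable nonlinearity, with a Gaussian input intensity, and the resulting pattern tolerates a fixed relative level of noise at arbitrarily high input power.

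---

[1] V. I. Bespalov and V. I. Talanov, JETP Lett. **3**, 307 (1966).

[2] G. Fibich and B. Ilan, Phys. Rev. E **67**, 036622 (2003).

[3] A. Dubietis, G. Tamošauskas, G. Fibich, and B. Ilan, Opt. Lett. **29**, 1126 (2004); arXiv:nlin/0312008.

[4] G. Fibich, S. Eisenmann, B. Ilan, and A. Zigler, Opt. Lett. **29**, 1772 (2004).

[5] G. Méchain, A. Couairon, M. Franco, B. Prade, and A. Mysyrowicz, Phys. Rev. Lett. **93**, 035003 (2004).

[6] T. D. Grow and A. L. Gaeta, Opt. Express **13**, 4594 (2005).

[7] D. Majus, V. Jukna, G. Valiulis, and A. Dubietis, Phys. Rev. A **79**, 033843 (2009).

[8] F. Merle, Commun. Math. Phys. **129**, 223 (1990); Y. Martel and F. Merle, Ann. Inst. H. Poincaré C **23**, 849 (2006).

[9] S. J. Chapman, M. Kavousanakis, E. G. Charalampidis, I. G. Kevrekidis, and P. G. Kevrekidis, arXiv:2607.25898 (2026).

[10] H. Berestycki, T. Gallouët, and O. Kavian, C. R. Acad. Sci. Paris Sér. I **297**, 307 (1983).

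[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[12] T. Tao, M. Visan, and X. Zhang, Commun. Partial Differ. Equ. **32**, 1281 (2007).

[13] V. I. Talanov, JETP Lett. **11**, 199 (1970). For the suppression of nonlinear effects by a strong quadratic phase, see T. Cazenave and F. B. Weissler, Commun. Math. Phys. **147**, 75 (1992).

[14] M. Zamboni-Rached, Opt. Express **12**, 4001 (2004).

[15] P. Constantin and J.-C. Saut, J. Am. Math. Soc. **1**, 413 (1988).

[16] A. Pinkus, *Ridge Functions* (Cambridge University Press, 2015). The creation of a slow mode by resonant mixing of fast waves, on which our second to fourth steps build, was analyzed for plane phases by R. Carles, E. Dumas, and C. Sparber, arXiv:0902.2468 and arXiv:1006.4701. Resonant mixing was used for control with a source term by A. Sarychev, arXiv:1105.1728.

[17] J. P. Kirk and A. L. Jones, J. Opt. Soc. Am. **61**, 1023 (1971).
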